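\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Conv}{Conv}

\title[Triangles and ideal triangles: the exact range]{Triangles and ideal triangles\\ in Euclidean buildings: the exact range}
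\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ul M$ be a Levi subgroup of a split reductive group $\ul G$. Haines, Kapovich and Millson identified the variety of ideal triangles $\I\T(\la,\mu;\xi)$ with the variety of triangles $\T(\nu+\la,\mu^*;\nu)$ when the $\ul M$-central cocharacter $\nu$ is large compared with $\mu$. We determine, for every $\ul G$, $\ul M$, $\la$ and $\mu$, all $\ul M$-central $\nu$ for which the two varieties are isomorphic. Away from the walls these $\nu$ form an orthant. We give a Schubert calculus formula for its corner, which is exact in type $A$ and exact after a dilation in all types. An example for ${\rm Sp}_6$ shows that the dilation cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ul G$ be a split connected reductive group and $\ul P=\ul M\,\ul N$ a standard parabolic subgroup. Two families of varieties live in the Bruhat--Tits building of $\ul G(\ol{\mathbb F}_p(\!(t)\!))$. The varieties of triangles $\T(\al,\beta;\ga)$ govern the structure constants $m_{\al,\beta}(\ga)$ of the spherical Hecke ring and the tensor product multiplicities $n_{\al,\beta}(\ga)$ of the dual group. The varieties of ideal triangles $\I\T(\la,\mu;\xi)$, whose infinite vertex $\xi$ has stabilizer $\ul P$, govern the constant term coefficients $c_\mu(\la)$ and the multiplicities $r_\mu(\la)$ for branching to the dual of $\ul M$. The main theorem of Haines, Kapovich and Millson \cite[Theorem 3.2]{HKM} is an isomorphism
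\begin{equation}\label{iso}
\T(\nu+\la,\mu^*;\nu)\cong \I\T(\la,\mu;\xi),
\end{equation}
proved under the hypothesis $\nu\ge^P\mu$. This means that $\nu$ is $\ul M$-central and that every root of $\ul N$ is nonnegative on $\nu+\Conv(W\mu)$.

That hypothesis is what one needs in order to treat all $\la$ at once. For a given $\la$ it is usually far too strong. We find the exact set of $\ul M$-central $\nu$ for which \eqref{iso} holds.

Let $\al_i$, $i\in J$, be the simple roots which are not roots of $\ul M$. Call an $\ul M$-central cocharacter $\nu$ \emph{admissible} if $\nu$ and $\nu+\la$ are dominant, so that the left side of \eqref{iso} is defined. Call it \emph{strictly admissible} if in addition each $\al_i$, $i\in J$, is positive on both. We assume in this introduction that $\I\T(\la,\mu;\xi)$ is nonempty. Retracting the finite sides of the ideal triangles from $\xi$ gives a finite set of paths from $0$ to $\la$. The \emph{depth} $d_i(\la,\mu)$ is the largest value of $-\al_i$ on these paths.

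\begin{theorem}\label{intro1}
For strictly admissible $\nu$, an isomorphism \eqref{iso} exists if and only if $\pa{\al_i}{\nu}>d_i(\la,\mu)$ for all $i\in J$. In that case translation by $t^{-\nu}$ is such an isomorphism.
\end{theorem}

Theorem \ref{range} gives a necessary and sufficient condition for the remaining admissible $\nu$ as well. Our second result computes the depth. In \eqref{delta} we define $\delta_i(\la,\mu)$ as the minimum of finitely many linear forms, indexed by nonzero products of Schubert classes. Let $k_\Phi$ be the least common multiple of the coefficients of the highest roots of the simple factors of $\ul G$.

\begin{theorem}\label{intro2}
For strictly admissible $\nu$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\pa{\al_i}{\nu}>\delta_i(\la,\mu)$ for all $i\in J$;
\item[(b)] \eqref{iso} holds for $(n\la,n\mu,n\nu)$ for every $n\ge1$;
\item[(c)] \eqref{iso} holds for $(k_\Phi\la,k_\Phi\mu,k_\Phi\nu)$.
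\end{enumerate}
\end{theorem}

Thus (a) is the weakest homogeneous hypothesis which can replace $\nu\ge^P\mu$. In type $A$ we have $k_\Phi=1$, and the condition takes a simple form. Write $s_i$ for the reflection in $\al_i$.

\begin{cor}\label{intro3}
In type $A$, for strictly admissible $\nu$, \eqref{iso} holds if and only if
$c_\mu\big(s_i(\nu+\la)-\nu\big)=0$ for all $i\in J$.
\end{cor}

One might hope that $k_\Phi$ can always be replaced by $1$, or that Corollary \ref{intro3} holds in all types. We disprove the first statement for ${\rm Sp}_6$ and the second in type $D_5$. We do not know whether $k_\Phi$ can be replaced by $1$ in types $D$ and $E$.

\medskip
The closest earlier work, besides \cite{HKM}, is the following. For $\ul M=\ul T$, Anderson \cite{An} identified the top-dimensional components of a convolution fiber with certain Mirkovi\'c--Vilonen cycles; Theorem \ref{range}(i) is a parabolic version of this which sees all components. For multiplicities, criteria depending on $\la$ are contained in the formulas of \cite{PRV} and \cite{Li}. They do not decide \eqref{iso}, which can fail when the multiplicities agree, already for ${\rm SL}_2$. The hypothesis $\nu\ge^P\mu$ is still the one used in the work of Haines on pavings \cite{Ha}.

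Our parametrization of geodesics by products of stabilizers is modeled on the galleries of Gaussent and Littelmann \cite{GL}. The use of Gauss maps and the fixed vertex argument which produces $k_\Phi$ are due to Kapovich, Leeb and Millson \cite{KLM2,KLM3}, and we rely on a theorem of Balser \cite{Ba}. We apply these tools to triples of flags two of which are not opposite. For related ideas on the side of multiplicities, see \cite{Pa} on stabilization and \cite{KRV} on Kostant--Kumar modules.

\medskip
Section \ref{notation} contains the definitions and section \ref{statements} the full statements. In section \ref{intersection} we study the intersection of the two varieties inside the affine Grassmannian, and in section \ref{proofrange} we determine the range. Section \ref{gauss} computes the depth, section \ref{cors} derives the corollaries, and section \ref{examples} gives the two counterexamples.

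\section{Notation and definitions}\label{notation}

\subsection{Algebra}
We mostly follow \cite{HKM}. Let $k=\ol{\mathbb F}_p$, $L=k(\!(t)\!)$ and $\OO=k[\![t]\!]$. Underlined letters denote algebraic groups, identified with their $k$-points, and plain letters denote $L$-points. Fix $\ul T\subset\ul B=\ul T\,\ul U\subset\ul P=\ul M\,\ul N$, with $\ul T\subset\ul M$ and with opposite groups $\ul B^-\subset\ul P^-$. Put $\ul B_M^-=\ul B^-\cap\ul M$, $K=\ul G(\OO)$, $K_M=\ul M(\OO)$ and $K_P=K_MN$.

The roots of $\ul G$, $\ul M$, $\ul N$ form the sets $\Phi,\Phi_M,\Phi_N$, and $u_\al$ parametrizes the root group $\ul U_\al$. The simple roots are $\al_j$, and the fundamental weights $\om_j$ are taken in $\mathbb Q\Phi$. Put $J=\{j:\al_j\notin\Phi_M\}$. The Weyl groups $W$ and $W_M$ act on $\A=X_*(\ul T)\otimes\RR$ with dominant chambers $\De_G\subset\De_M$. We fix a $W$-invariant inner product on $\A$. A vector is $\ul M$-central if $\Phi_M$ vanishes on it. For $\eta\in\A$, the parabolic subgroup $\ul Q_\eta$ is generated by $\ul T$ and the $\ul U_\al$ with $\pa\al\eta\le0$.

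Throughout, $\mu\in\De_G$ and $\la\in\De_M$ are cocharacters, and $\mu^*$ is the dominant conjugate of $-\mu$.

\subsection{Triangles and ideal triangles}
Let $\B$ be the extended building of $G$. We write $x_\eta$ for $\eta\in\A$ regarded as a point of $\B$, and $o=x_0$. A cocharacter $\eta$ has $x_\eta=t^\eta o$, and $G\cdot o$ is the affine Grassmannian. For admissible $\nu$ put $K^\nu=t^{-\nu}Kt^\nu$, the stabilizer of $x_{-\nu}$. By \cite[\S8]{HKM}, the varieties to be compared are
$$
\I:=\I\T(\la,\mu;\xi)=K_Px_\la\cap Kx_\mu,\qquad
\T_\nu:=t^{-\nu}\T(\nu+\la,\mu^*;\nu)=K^\nu x_\la\cap Kx_\mu ,
$$
with their reduced structures. If $\I\neq\emptyset$, then $\la\in\Conv(W\mu)$ and $\mu-\la$ lies in the coroot lattice.

We need the standard description of stabilizers \cite{BT}. The stabilizer of $x_\eta$ in $N$ is
\begin{equation}\label{Neta}
N_\eta=\prod_{\al\in\Phi_N}\{u_\al(c):\val c\ge\pa\al\eta\}.
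\end{equation}
Its stabilizer $M_\eta$ in $K_M$ is a connected pro-algebraic group, which contains $\ul M\cap\ul Q_\eta$ and reduces onto it modulo $t$. Its stabilizer in $K_P$ is $M_\eta N_\eta$. If $\nu$ is $\ul M$-central, then $K_M$ normalizes $N_{-\nu}$.

\subsection{Shadows and depth}\label{shadows}
Each $K_P$-orbit in $\B$ meets $\De_M$ exactly once. The resulting retraction $b:\B\to\De_M$ is the vector-valued Busemann function of \cite[\S5]{HKM}. On each closed cell it is given by a single element of $K_P$.

\begin{defn}
The \emph{shadow} of $y\in\I$ is the path $\pi:[0,1]\to\De_M$ obtained by applying $b$ to the constant speed geodesic from $o$ to $y$. Let $\Pi=\Pi(\la,\mu)$ be the set of shadows. If $\I\ne\emptyset$, put
$$
d_i(\la,\mu)=\max\{-\pa{\al_i}{\pi(\tau)}:\pi\in\Pi,\ 0\le\tau\le1\},\qquad i\in J.
$$
\end{defn}

The geodesic passes from one cell to another at finitely many rational times, which depend only on $\mu$. We call them the \emph{crossing times}. Between them, $\pi$ is affine with derivative in $W\mu$. Hence $\Pi$ is finite, $d_i$ is rational, and $d_i\ge\max(0,-\pa{\al_i}\la)$. By \cite[Appendix]{HKM} and \cite{KM}, $\Pi$ is the set of Hecke paths of $\De$-length $\mu$ which run from $0$ to $\la$ inside $\De_M$. So $\Pi$ can be listed from the root system alone, and it contains all LS paths with these properties.

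The substitution $t\mapsto t^n$ induces a self-embedding of $\B$ which sends $x_\eta$ to $x_{n\eta}$ and multiplies $\De$-distances and $b$ by $n$. We call it \emph{dilation by $n$}. It shows that
\begin{equation}\label{dilate}
n\,\Pi(\la,\mu)\subset\Pi(n\la,n\mu),\qquad d_i(n\la,n\mu)\ge n\,d_i(\la,\mu).
\end{equation}

\subsection{Schubert triples}
Let $\ul Q_\ell\supset\ul B^-$ be the maximal parabolic subgroup not containing $\ul U_{\al_\ell}$, and $W_\ell$ its Weyl group. For $u,v\in W/W_\ell$, let $X^u$ and $X_v$ be the closures of $\ul Bu\ul Q_\ell/\ul Q_\ell$ and $\ul B^-v\ul Q_\ell/\ul Q_\ell$. They meet if and only if $u\le v$ in the Bruhat order. In that case $u\om_\ell-v\om_\ell$ is a nonnegative integral combination of simple roots.

We call $(u,v,w)\in(W/W_\ell)^3$ a \emph{Schubert triple} if $X^u\cap X_v\cap gX^w\ne\emptyset$ for all $g\in\ul G$. By properness it is enough to have this for a dense set of $g$. By Kleiman's theorem it is equivalent to $[X^u]\cdot[X_v]\cdot[X^w]\ne0$, so it does not depend on the field.

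\begin{defn}
Let $i\in J$. A Schubert triple is \emph{$i$-relevant} if
$$
s_iv\om_\ell-u\om_\ell\in\kappa\al_i+\ZZ\Phi_M\quad\text{with }\kappa>0 .
$$
Taking the minimum over all $\ell$ and all $i$-relevant triples, we put
\begin{equation}\label{delta}
\delta_i(\la,\mu)=\min\ \frac{\pa{w\om_\ell}{\mu}-\pa{s_iv\om_\ell}{\la}}{\kappa}.
\end{equation}
\end{defn}

For example, $(s_i,s_i,1)$ with $\ell=i$ is $i$-relevant, so $\delta_i(\la,\mu)\le\pa{\om_i}{\mu-\la}$.

\section{Statements of results}\label{statements}

Consider the following conditions on an admissible $\nu$. Each is to hold for all $\pi\in\Pi$, $\tau\in[0,1]$ and $\al\in\Phi_N$.
\begin{enumerate}
\item[(A)] $\pa{\al}{\nu+\pi(\tau)}>-1$.
\item[(B)] If $\pa{\al}{\nu+\pi(\tau)}\le0$, then $\pa{\al}{\nu+w_1\cdots w_r\la}=0$ whenever $r\ge0$, $\tau\le\tau_1\le\dots\le\tau_r\le1$ and each $w_a\in W_M$ fixes $\pi(\tau_a)$.
\end{enumerate}

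\begin{theorem}\label{range}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(i)] $\T_\nu\cap\I$ is open and dense in $\T_\nu$, and closed in $\I$.
\item[(ii)] $\I\subset\T_\nu$ if and only if {\rm(A)} holds.
\item[(iii)] The $k$-varieties $\T_\nu$ and $\I$ are isomorphic if and only if $\T_\nu=\I$, and this holds if and only if {\rm(A)} and {\rm(B)} hold.
\item[(iv)] If $\nu$ is strictly admissible and $\I\neq\emptyset$, the conditions in {\rm(iii)} hold if and only if $\pa{\al_i}\nu>d_i(\la,\mu)$ for all $i\in J$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.2]{HKM}. Suppose $\nu\ge^P\mu$. Since $\pi(\tau)\in\tau\Conv(W\mu)$, we have $\pa\al{\nu+\pi(\tau)}\ge(1-\tau)\pa\al\nu\ge0$, which gives (A). If the left side vanishes, then either $\tau=1$, or $\al$ vanishes on $\nu$ and hence on $W\mu$. In both cases (B) is clear.
\end{remark}

\begin{theorem}\label{depth}
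Suppose $\I\ne\emptyset$ and let $i\in J$. Then
$$
d_i(\la,\mu)\le\delta_i(\la,\mu),\qquad
d_i(k_\Phi\la,k_\Phi\mu)\ge k_\Phi\lfloor\delta_i(\la,\mu)\rfloor .
$$
In particular, $d_i(n\la,n\mu)=n\,\delta_i(\la,\mu)$ for all sufficiently divisible $n$.
\end{theorem}

Theorem \ref{intro1} is part of Theorem \ref{range}. Theorem \ref{intro2} follows from Theorems \ref{range}(iv) and \ref{depth}, because $\delta_i$ is homogeneous and $\pa{\al_i}\nu$ is an integer.

\begin{cor}\label{main}
Suppose $\I\ne\emptyset$, and let $\nu$ be a dominant $\ul M$-central cocharacter.
\begin{enumerate}
\item[(i)] If $\pa{\al_i}\nu\ge\delta_i(\la,\mu)$ for all $i\in J$, then $r_\mu(\la)=n_{\nu+\la,\mu^*}(\nu)$. If all these inequalities are strict, then also, in the notation of \cite{HKM},
$$
c_\mu(\la)\,q^{\pa{\rho_N}\la}\,|K_{M,q}\cdot x_\la|=m_{\nu+\la,\mu^*}(\nu).
$$
\item[(ii)] If $\la+\pa{\al_i}\nu\al_i^\vee\notin\Conv(W\mu)$ for all $i\in J$, then $\T_\nu=\I$. For $\ul M=\ul T$ and strictly admissible $\nu$, the converse holds.
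\item[(iii)] In type $A$, the integers $m\ge0$ with $c_\mu(\la-m\al_i^\vee)\ne0$ form an interval $\{0,\dots,m_i\}$, and
$$
d_i(\la,\mu)=\delta_i(\la,\mu)=m_i-\pa{\al_i}\la .
$$
\end{enumerate}
\end{cor}

Corollary \ref{intro3} follows from (iii), since $s_i(\nu+\la)-\nu=\la-\pa{\al_i}{\nu+\la}\al_i^\vee$.

\section{The intersection of the two varieties}\label{intersection}

Fix an admissible $\nu$, and put $\ga=\nu+\la$ and $S=K^\nu x_\la$. For $g\in K^\nu$, let $\bar g\in\ul G$ be the reduction of $t^\nu gt^{-\nu}$ modulo $t$. The morphism
$$
\ev:S\to\ul G/\ul Q_\ga,\qquad gx_\la\mapsto\bar g\,\ul Q_\ga,
$$
records the initial direction of the segment from $x_{-\nu}$ to a point of $S$. Since $\ul Q_\ga\supset\ul B^-$, the orbit $\ul P\,\ul Q_\ga/\ul Q_\ga$ is open, and the orbit $\ul M\,\ul Q_\ga/\ul Q_\ga=\ul P^-\ul Q_\ga/\ul Q_\ga$ is closed. Let $Z\supset Z_0$ be their preimages in $S$. Define the group
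$$
N'=\{n\in N_{-\nu}:\bar n\in\ul Q_\ga\}.
$$

\begin{lemma}\label{Z}
We have $Z=S\cap K_Px_\la$, and both $Z$ and $Z_0$ are closed in $K_Px_\la$. For $m\in K_M$ and $n\in N$,
$$
mnx_\la\in Z\iff n\in N_{-\nu},\qquad mnx_\la\in Z_0\iff n\in N'.
$$
\end{lemma}

\begin{proof}
Translate by $t^\nu$, which normalizes $K_P$. Then $S$ becomes $Kx_\ga$ and $N_{-\nu}$ becomes $\ul N(\OO)$. We use the standard equality $Ux_\ga\cap\ol{Kx_\ga}=\ul U(\OO)x_\ga$; see \cite[4.4.4]{BT} or \cite[\S3]{MV}. The stabilizer of $x_\ga$ in $U$ lies in $\ul U(\OO)$. So $mnx_\ga\in\ol{Kx_\ga}$ if and only if $n\in\ul N(\OO)$, and
$$
K_Px_\ga\cap\ol{Kx_\ga}=K_Px_\ga\cap Kx_\ga=\ul P(\OO)x_\ga .
$$
Let $K_1$ be the first congruence subgroup of $K$. The fiber of $\ev$ over the base point is $K_1x_\ga=(K_1\cap U)x_\ga$. Hence $\ul P(\OO)x_\ga$ is the full preimage of the open orbit. This proves the assertions about $Z$.

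The set $Z_0$ is closed in $Z$. Its description follows from $\ul P\cap\ul Q_\ga=(\ul M\cap\ul Q_\ga)(\ul N\cap\ul Q_\ga)$.
\end{proof}

\begin{prop}\label{crit}
The set $\T_\nu\cap\I$ is open and dense in $\T_\nu$ and closed in $\I$. Moreover,
$$
\T_\nu\cong\I\iff\T_\nu=\I\iff\I\subset Z_0 .
$$
\end{prop}

\begin{proof}
Put $\T^\circ=\T_\nu\cap\I=Z\cap Kx_\mu$. By Lemma \ref{Z} it is open in $\T_\nu$ and closed in $\I$.

The connected group $t^{-\nu}\ul P^-t^\nu$ lies in $K\cap K^\nu$. So it acts on $\T_\nu$, compatibly with the action of $\ul P^-$ on $\ul G/\ul Q_\ga$. For any $g\in\ul G$ the dense open sets $\ul P\,\ul P^-$ and $\ul P\,\ul Q_\ga\, g^{-1}$ meet, so every $\ul P^-$-orbit meets the open $\ul P$-orbit. Thus $\T^\circ$ is dense in each orbit in $\T_\nu$, and hence in $\T_\nu$.

Suppose $\I\subset Z_0$. Then $\I=\T^\circ$. As $Z_0$ is closed in $S$, density gives $\T_\nu\subset Z_0$, and so $\T_\nu=\I$.

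Conversely, suppose $\T_\nu=\I$. Then $\ev(\I)$ is a union of $\ul P^-$-orbits inside $\ul P\,\ul Q_\ga/\ul Q_\ga$. Each of these orbits contains a $\ul T$-fixed point, and the $\ul T$-fixed points of $\ul P\,\ul Q_\ga/\ul Q_\ga$ are the $w\ul Q_\ga$ with $w\in W_M$. Hence $\I\subset Z_0$.

Finally, suppose $\T_\nu\cong\I$. By density, $\T^\circ$ and $\I$ have the same number of irreducible components of each dimension $e$. Assume, by descending induction, that all components of $\I$ of dimension greater than $e$ lie in the closed subset $\T^\circ$. Then each $e$-dimensional component of $\T^\circ$ is a component of $\I$, and by counting we obtain all those of dimension $e$. Therefore $\I=\T^\circ\subset\T_\nu$. The two varieties have equally many points over each finite field over which the isomorphism is defined, so they are equal.
\end{proof}

For strictly admissible $\nu$ we have $\ul N\cap\ul Q_\ga=1$. The condition $\T_\nu=\I$ then reads
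\begin{equation}\label{valcrit}
\Big(\prod_{\al\in\Phi_N}u_\al(c_\al)\Big)x_\la\in Kx_\mu\ \Longrightarrow\ \val c_\al>-\pa\al\nu\ \text{ for all }\al\in\Phi_N .
\end{equation}

\section{Proof of Theorem \ref{range}}\label{proofrange}

\subsection{Bending the finite side}
Let $\pi\in\Pi$. Choose times $0=\tau_0\le\dots\le\tau_r=1$ which include all crossing times; repetitions are allowed. Put
$$
M_a=M_{\pi(\tau_a)},\quad N_a=N_{\pi(\tau_a)},\quad H_a=M_aN_a,\quad Y=H_0H_1\cdots H_rx_\la .
$$
The map $H_0\times\dots\times H_r\to Y$ factors through an irreducible variety of finite type, and $Y\subset K_Px_\la$.

\begin{lemma}\label{bend}
Every point of $\I$ with shadow $\pi$ lies in $Y$. The tuples $(h_a)$ with $h_0\cdots h_rx_\la\in\I$ form a dense open subset of $H_0\times\dots\times H_r$.
\end{lemma}

\begin{proof}
Let $y$ have shadow $\pi$. On $[\tau_a,\tau_{a+1}]$ the geodesic from $o$ to $y$ equals $p_a\pi$ for some $p_a\in K_P$. Then $p_0\in H_0$, $p_{a-1}^{-1}p_a\in H_a$ and $y=p_{r-1}x_\la$. So $y\in Y$.

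For any tuple $(h_a)$, the segments $h_0\cdots h_a\,\pi([\tau_a,\tau_{a+1}])$ form a path of length $|\mu|$ from $o$ to $h_0\cdots h_rx_\la$. Since $Y$ is irreducible, some orbit $Kx_{\mu'}$, with $\mu'$ dominant, meets it in a dense subset, and then $|\mu'|\le|\mu|$. On the other hand $y\in\ol{Kx_{\mu'}}$, so $\mu'-\mu$ is a sum of positive coroots. This gives $|\mu'|^2\ge|\mu|^2+|\mu'-\mu|^2$, whence $\mu'=\mu$. The lemma follows because $Kx_\mu$ is open in its closure.
\end{proof}

\subsection{End of the proof}
Part (i) and the first equivalence in (iii) are in Proposition \ref{crit}. The sets $Z$ and $Z_0$ are closed in $K_Px_\la$. By Lemma \ref{bend}, either of them contains $\I$ if and only if it contains $Y$ for all shadows and all choices of times.

Write $h_a=m_an_a$ and $m_{>a}=m_{a+1}\cdots m_r$. Then
$$
h_0\cdots h_r=(m_0\cdots m_r)\prod_{a=0}^r m_{>a}^{-1}\,n_a\,m_{>a}.
$$
We apply Lemma \ref{Z}, taking all but one of the $n_a$ to be trivial for the necessity of the conditions below.

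Since $K_M$ normalizes $N_{-\nu}$, we have $Y\subset Z$ if and only if $N_a\subset N_{-\nu}$ for all $a$. By \eqref{Neta} this says $\lceil\pa\al{\pi(\tau_a)}\rceil\ge-\pa\al\nu$ for all $\al\in\Phi_N$. That is condition (A), and (ii) is proved.

Assume (A). In the same way, $Y\subset Z_0$ if and only if, for all $a$,
\begin{equation}\label{conj}
m^{-1}\ol{N_a}\,m\subset\ul N\cap\ul Q_\ga\qquad\text{for all }m\in\ol{M_{a+1}}\cdots\ol{M_r},
\end{equation}
where the bars denote images in $\ul G$. The group $\ol{N_a}$ is the product of the $\ul U_\al$ with $\al\in\Phi_N$ and $\pa\al{\nu+\pi(\tau_a)}\le0$. Both $\ol{N_a}$ and $\ul N\cap\ul Q_\ga$ are normalized by $\ul B_M^-$, because $\ul B^-_M$ fixes $\De_M$ pointwise. Each $\ol{M_c}$ is a parabolic subgroup of $\ul M$ containing $\ul B_M^-$, so
$$
\ol{M_{a+1}}\cdots\ol{M_r}\,\ul B_M^-=\bigcup\ul B_M^-\,w_{a+1}\cdots w_r\,\ul B_M^-,
$$
where $w_c$ runs over the stabilizer of $\pi(\tau_c)$ in $W_M$. It therefore suffices to test \eqref{conj} on the elements $w=w_{a+1}\cdots w_r$. For $\al\in\Phi_N$ the root $w^{-1}\al$ is positive, so it is a root of $\ul Q_\ga$ exactly when $\pa\al{w\ga}=0$. As $w\ga=\nu+w\la$, we obtain condition (B). This proves (iii).

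If $\nu$ is strictly admissible, every $\al\in\Phi_N$ is positive on $\ga$. Taking $r=0$ in (B), we see that (A) and (B) together say that $\pa\al{\nu+\pi(\tau)}$ is always positive. Since $\nu+\pi(\tau)\in\De_M$, it suffices to test this on the $\al_i$, $i\in J$. This proves (iv). \qed

\section{Gauss maps and the proof of Theorem \ref{depth}}\label{gauss}

Neither $d_i$ nor $\delta_i$ changes when $\ul G$ is replaced by its adjoint group. So we assume in this section that $\ul G$ is adjoint. We fix $i\in J$.

\subsection{Semistable configurations}
For $\eta\in\A$, let $[\eta]$ be the endpoint of the ray $\RR_+\eta$ in the Tits boundary of $\B$, with weight $|\eta|$. It is fixed by $Q_\eta$. There is a unique $G$-invariant pairing between points $x\in(\ul G/\ul Q_\ell)(L)$ and weighted boundary points such that $\pa{wQ_\ell}{[\eta]}=\pa{w\om_\ell}\eta$. For dominant $\eta$,
\begin{equation}\label{pairing}
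x\in X_v\Rightarrow\pa x{[\eta]}\ge\pa{v\om_\ell}\eta,\qquad
x\in X^u\Rightarrow\pa x{[-\eta]}\ge-\pa{u\om_\ell}\eta,
\end{equation}
with equality on the open cells. A triple $(\zeta_1,\zeta_2,\zeta_3)$ of weighted boundary points is \emph{semistable} if $\sum_a\pa x{\zeta_a}\le0$ for all $\ell$ and $x$. This is the notion of \cite{KLM2}, since the slope function is linear on each chamber.

Let $\phi_a:\B\to\B$ move each point towards $\zeta_a$ by the weight of $\zeta_a$. The triple is a \emph{Gauss map} of the triangle $p_1p_2p_3$ if $\phi_a(p_a)=p_{a+1}$ for $a\in\ZZ/3$. We use two facts about Euclidean buildings.
\begin{enumerate}
\item[(G1)] Every Gauss map is semistable \cite[Lemma 4.3]{KLM2}.
\item[(G2)] Every semistable triple is a Gauss map of some triangle \cite[Main Theorem]{Ba}.
\end{enumerate}

\subsection{Inequalities for non-opposite flags}
Let $\Sigma_i$ be the set of $(u,v',w)\in(W/W_\ell)^3$, for all $\ell$, such that
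$$
X^u\cap s_iX_{v'}\cap gX^w\ne\emptyset\quad\text{for all }g\in\ul G.
$$
To such a triple we attach the inequality
\begin{equation}\label{ineq}
\pa{v'\om_\ell}{\nu+\la}\le\pa{u\om_\ell}\nu+\pa{w\om_\ell}\mu .
\end{equation}
Write $u\om_\ell-v'\om_\ell=\sum_jc_j\al_j$. For $\ul M$-central $\nu$, the inequality becomes
\begin{equation}\label{ineq2}
\sum_{j\in J}c_j\pa{\al_j}\nu+\pa{w\om_\ell}\mu-\pa{v'\om_\ell}\la\ge0 .
\end{equation}

\begin{lemma}\label{schubert}
{\rm(i)} Every triple in $\Sigma_i$ has $c_j\ge0$ for $j\ne i$.

{\rm(ii)} A triple $(u,v',w)$ with $c_i<0$ lies in $\Sigma_i$ if and only if $(u,s_iv',w)$ is a Schubert triple.
\end{lemma}

\begin{proof}
Let $v$ be the larger of $v'$ and $s_iv'$. Applying the minimal parabolic subgroup $\ul U_{\al_i}\ul B^-\cup s_i\ul B^-$ to $X_{v'}$ gives
$$
X_v=\ul U_{\al_i}X_{v'}\cup s_iX_{v'} .
$$
If $(u,v',w)\in\Sigma_i$, it follows that $(u,v,w)$ is a Schubert triple. So $u\le v$, which proves (i). If moreover $c_i<0$, then $v\ne v'$, and so $v=s_iv'$.

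Conversely, suppose that $c_i<0$ and that $(u,s_iv',w)$ is a Schubert triple. Then $u\le s_iv'$ and $u\not\le v'$, so again $v=s_iv'$. The variety $X^u$ is stable under $\ul U_{\al_i}$ and misses $X_{v'}$. Hence $X^u\cap X_v\subset s_iX_{v'}$, and $(u,v',w)\in\Sigma_i$.
\end{proof}

By part (ii), the inequalities \eqref{ineq2} with $c_i<0$ and $c_j=0$ for all $j\in J\setminus\{i\}$ are together equivalent to
\begin{equation}\label{below}
\pa{\al_i}\nu\le\delta_i(\la,\mu).
\end{equation}

\begin{prop}\label{touch}
Let $\pi\in\Pi$, and let $\nu$ be a rational $\ul M$-central vector. Suppose that the path $\nu+\pi$ lies in $\De_G$ and meets the wall $\al_i=0$. Then \eqref{ineq} holds for every triple in $\Sigma_i$.
\end{prop}

\begin{proof}
By \eqref{dilate} we may assume that $\nu$ is a cocharacter. It is admissible; put $\ga=\nu+\la$. In Lemma \ref{bend}, include among the $\tau_a$ a time at which the wall is met. All the $H_a$ lie in $K^\nu$, and the image of one of them in $\ul G$ contains $\ul U_{\al_i}$. So $\ol{h_0\cdots h_r}\notin\ul Q_i$ is a nonempty open condition on $(h_a)$. By Lemma \ref{bend} it can be satisfied together with $h_0\cdots h_rx_\la\in\I$.

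After translating by $t^\nu$, we have an element $h\in K$ whose reduction is not in $\ul Q_i$, such that the triangle $x_\nu,\,o,\,hx_\ga$ has $\De$-side lengths $\nu^*,\ga,\mu^*$. By the Bruhat decomposition, $h=h'zh''$ with $z\in W$, $h''\in\ul B^-$, and $h'\in K$ reducing into $\ul B^-$. Here $z\notin W_i$, that is, $z\ge s_i$.

The element $h'$ fixes the germ at $o$ of the segment $\ol{ox_\nu}$. So the first side of the triangle extends to a ray ending at $h'[-\nu]$. The second side extends to $h[\ga]=h'z[\ga]$. Extend the third side arbitrarily and apply $h'^{-1}$. We obtain a Gauss map of the form
$$
\big([-\nu],\ z[\ga],\ g[-\mu]\big),\qquad g\in G.
$$

Let $(u,v',w)\in\Sigma_i$. The pairs $(g_1,g_2)$ with $X^u\cap g_1X_{v'}\cap g_2X^w\ne\emptyset$ form a closed subvariety of $\ul G\times\ul G$. It contains $\ul Bs_i\ul B^-\times\ul G$, and hence $\{z\}\times\ul G$, because $z\ge s_i$. So $X^u\cap zX_{v'}\cap gX^w$ has a point $x$ over a finite extension of $L$. Our triangle and its rays embed in the building over that extension. Applying (G1) there, and using \eqref{pairing} at $x$, we get \eqref{ineq}.
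\end{proof}

\subsection{The upper bound}
Write $d_j=d_j(\la,\mu)$ and $\delta_j=\delta_j(\la,\mu)$. Let $\nu^0$ be the $\ul M$-central vector with $\pa{\al_j}{\nu^0}=d_j$ for all $j\in J$. Proposition \ref{touch} applies to $\nu^0$ and a shadow which attains $d_i$. Thus $\nu^0$ satisfies all the inequalities \eqref{ineq2}, and \eqref{below} gives $d_i\le\delta_i$.

\subsection{The lower bound}
Put $e=\lfloor\delta_i\rfloor$ and $n=k_\Phi$. If $e\le d_i$, we are done by \eqref{dilate}, so assume $e>d_i$. Let $\nu$ be the $\ul M$-central cocharacter with $\pa{\al_i}\nu=e$ and $\pa{\al_j}\nu=R$ for $j\in J\setminus\{i\}$. Here $R$ is a large integer, and in particular $R>\delta_j$ for all $j\in J$. Then $\nu$ is strictly admissible. Put $\ga=\nu+\la$.

We claim that $\nu$ satisfies every inequality \eqref{ineq2}. If $c_j>0$ for some $j\in J\setminus\{i\}$, this holds for large $R$ by Lemma \ref{schubert}(i). Otherwise the inequality involves $\nu$ only through $\pa{\al_i}\nu$. If $c_i\ge0$, it holds because it holds at $\nu^0$ and $e>d_i$. If $c_i<0$, it holds by \eqref{below}.

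Choose $g\in\ul G$ such that $X^u\cap s_iX_{v'}\cap gX^w=\emptyset$ for all triples outside $\Sigma_i$. These are finitely many nonempty open conditions. For any $L$-point of $\ul G/\ul Q_\ell$, the three Schubert cells containing it are then indexed by a triple in $\Sigma_i$. By the claim,
$$
(\zeta_1,\zeta_2,\zeta_3)=\big([-\nu],\ s_i[\ga],\ g[-\mu]\big)
$$
is semistable. By (G2), the map $\phi=\phi_3\phi_2\phi_1$ has a fixed point.

We now argue as in \cite{KLM3}. On an apartment asymptotic to $\zeta_a$, the map $\phi_a$ is a translation by a coweight. So $\phi$ maps cells isometrically onto cells, and it permutes the types of vertices according to the class of $-\nu+\ga-\mu=\la-\mu$ modulo the coroot lattice. This class is trivial. Hence $\phi$ fixes the vertices of the smallest closed cell containing a fixed point.

We thus have a triangle $p_1p_2p_3$ with Gauss map $(\zeta_a)$ in which $p_1$ is a vertex of $\B$. Dilation by $n=k_\Phi$ carries every vertex into $G\cdot o$. After dilating and applying an element of $G$, we may assume that $p_1=o$ and $\zeta_1=[-n\nu]$. Then $p_2=x_{-n\nu}$, and $p_3$ lies in the variety $\T_{n\nu}$ for the pair $(n\la,n\mu)$.

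The angle at $p_2$ between $\zeta_1$ and $p_3$ is at most the Tits angle between $\zeta_1$ and $\zeta_2$, which is $\angle(-\nu,s_i\ga)$. This is smaller than $\angle(-\nu,\ga)$, because $\al_i$ is positive on $\nu$ and on $\ga$. But the group $K_MN_{-n\nu}$ fixes $p_2$ and $\zeta_1$, so for every point of $K_MN_{-n\nu}x_{n\la}$ that angle equals $\angle(-\nu,\ga)$. By Lemma \ref{Z}, $p_3\notin K_Px_{n\la}$.

Thus the two varieties differ for $(n\la,n\mu,n\nu)$. By Theorem \ref{range}(iv), $n\pa{\al_j}\nu\le d_j(n\la,n\mu)$ for some $j\in J$. The upper bound gives $d_j(n\la,n\mu)\le n\delta_j<nR$, so $j=i$. Hence $d_i(n\la,n\mu)\ge ne$.

For the last assertion of the theorem, apply the two bounds to a multiple of $(\la,\mu)$ for which $\delta_i$ is an integer. \qed

\section{Proof of Corollary \ref{main}}\label{cors}

(i) If $\pa{\al_i}\nu\ge\delta_i\ge d_i$ for all $i\in J$, then every path $\nu+\pi$ is dominant. So $\nu$ is admissible and (A) holds, and $\I$ is open and dense in $\T_\nu$. By \cite[\S9]{HKM}, the two multiplicities count the components of dimension $\pa\rho{\mu+\la}$ of these varieties, where $\rho$ is the half-sum of the positive roots. Hence they agree. If the inequalities are strict, then $\T_\nu=\I$. By \cite[\S10]{HKM}, the two sides of the second identity count its $\mathbb F_q$-points.

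\smallskip
(ii) Put $e=\pa{\al_i}\nu\ge0$. If $\la+e\al_i^\vee\notin\Conv(W\mu)$, there are $\ell$ and $\chi\in W\om_\ell$ with
$$
\pa\chi\la+e\pa\chi{\al_i^\vee}>\pa{\om_\ell}\mu .
$$
Since $\la\in\Conv(W\mu)$, the number $\kappa=\pa\chi{\al_i^\vee}$ is positive. Choose $v$ with $v\om_\ell=s_i\chi$. The triple $(v,v,1)$ is $i$-relevant and gives $\delta_i<e$. Now apply Theorems \ref{depth} and \ref{range}(iv).

Conversely, let $\ul M=\ul T$, let $\nu$ be strictly admissible, and suppose $\la+e\al_i^\vee\in\Conv(W\mu)$. Some LS path of type $\mu$ ends at this weight. As $\pa{\al_i}{\la+e\al_i^\vee}\ge e$, Littelmann's operator $f_i$ can be applied to it $e$ times \cite{Li}. The result is an LS path ending at $\la$ on which $\al_i$ takes a value at most $-e$. It is a shadow by \S\ref{shadows}. So $d_i\ge e$ and $\T_\nu\ne\I$.

\smallskip
(iii) Call a Schubert triple \emph{level} if $u\om_\ell-v\om_\ell\in\ZZ\Phi_M$. In type $A$ each $\om_\ell$ is minuscule. Since
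$$
s_iv\om_\ell-u\om_\ell=-\pa{v\om_\ell}{\al_i^\vee}\al_i-(u\om_\ell-v\om_\ell),
$$
the $i$-relevant triples are the level triples with $\pa{v\om_\ell}{\al_i^\vee}=-1$, and they all have $\kappa=1$. Taking the minimum over these, we get
\begin{equation}\label{typeA}
\delta_i+\pa{\al_i}\la=\min\big(\pa{w\om_\ell}\mu-\pa{v\om_\ell}\la\big).
\end{equation}
This is an integer, because $\mu-\la$ is in the coroot lattice. As $k_\Phi=1$, Theorem \ref{depth} gives $d_i=\delta_i$.

Let $\la'\in\De_M$ be congruent to $\mu$ modulo the coroot lattice. By \cite[Theorem 3.3]{HKM}, in type $A$ we have $c_\mu(\la')\ne0$ if and only if $n_{\nu,\mu}(\nu+\la')\ne0$ for large $\ul M$-central $\nu$. By Klyachko \cite{Kl} and Knutson--Tao \cite{KT}, the latter holds if and only if
$$
\pa{v\om_\ell}{\nu+\la'}\le\pa{u\om_\ell}\nu+\pa{w\om_\ell}\mu
$$
for all Schubert triples. For large $\nu$ this is automatic unless the triple is level, and then it reads $\pa{v\om_\ell}{\la'}\le\pa{w\om_\ell}\mu$.

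These inequalities hold for $\la$. Let $\la'=\la-m\al_i^\vee$ with $m\ge0$; this lies in $\De_M$. Only the inequalities with $\pa{v\om_\ell}{\al_i^\vee}=-1$ can fail for $\la'$. By \eqref{typeA} they hold exactly when $m\le\delta_i+\pa{\al_i}\la$. \qed

\section{Two counterexamples}\label{examples}

By the \emph{type} of $g\in G$ we mean the dominant $\eta$ with $g\in Kt^\eta K$.

\subsection{The range is not homogeneous}
Let $\ul G={\rm Sp}_6$, with simple roots $\al_1=e_1-e_2$, $\al_2=e_2-e_3$, $\al_3=2e_3$, and let $\Phi_M=\{\pm\al_3\}$. Take
$$
\mu=(2,2,1),\qquad\la=(-1,-1,0),\qquad\nu=(R+1,R,0),\quad R\gg0 .
$$
We show that \eqref{iso} holds for $(\la,\mu,\nu)$, with nonempty varieties, and fails for $(2\la,2\mu,2\nu)$. So $k_\Phi=2$ cannot be replaced by $1$ in Theorem \ref{intro2}.

A computation in two commuting copies of ${\rm SL}_2$ shows that $u_{2e_1}(t^{-3})u_{\al_2}(t^{-2})t^\la$ has type $\mu$. Hence $\I\ne\emptyset$.

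Write $N=N^{(2)}N^{(1)}$, where $N^{(1)}$ has the roots involving $e_1$, and $N^{(2)}\subset{\rm Sp}_4(L)$ has the roots $e_2\pm e_3$ and $2e_2$. An element of $N^{(2)}$ is conjugate under $K_M$ to a matrix
$$
\begin{pmatrix}1&a&0&c\\0&1&0&0\\0&0&1&-a\\0&0&0&1\end{pmatrix}.
$$
Let $A,C\ge0$ be the orders of the poles of $a$ and $c$. From the entries and the $2\times2$ minors, the type $(\eta_1,\eta_2)$ of this matrix satisfies
$$
\eta_1=\max(A,C),\qquad\eta_1+\eta_2=\max(2A,C).
$$
So the type $(4,2)$ occurs, with $A=3$ and $C=4$, while $(2,1)$ does not.

We apply \eqref{valcrit} to $(j\la,j\mu,j\nu)$ for $j=1,2$. The elements $n\in N$ with $nx_{j\la}\in Kx_{j\mu}$ form a bounded set, so for large $R$ only the coordinate $c_{\al_1}$ matters. Its kernel $N''\subset N$ is normalized by the subgroup ${\rm GL}_2$ attached to $\al_1$. If $\val c_{\al_1}=-e<0$, then $u_{\al_1}(c_{\al_1})x_{j\la}$ lies in the ${\rm GL}_2(\OO)$-orbit of $x_{(-j-e,\,e-j,\,0)}$. Hence \eqref{iso} fails exactly when, for some $e\ge j$, the coset $N''t^{(-j-e,\,e-j,\,0)}$ contains an element of type $j\mu$.

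For $j=e=2$, the element $n_2t^{(-4,0,0)}$ has type $2\mu$ if $n_2\in N^{(2)}$ has type $(4,2)$. So \eqref{iso} fails for $j=2$.

For $j=1$, all entries of an element of type $\mu$ have valuation at least $-2$, which forces $e=1$. Write the element as $n_2t^{(-2,0,0)}n_1$ with $n_a\in N^{(a)}$. Its first row is $t^{-2}$ times that of $n_1$. So the first row of $n_1$ is integral, and therefore $n_1\in K$. Then $n_2$ has type $(2,1)$, which is impossible. So \eqref{iso} holds for $j=1$.

\subsection{Corollary \ref{intro3} fails in type $D_5$}
Let $\ul G$ be adjoint of type $D_5$, with $\al_5=e_4+e_5$ and $J=\{5\}$. Take
$$
\mu=(5,3,3,2,0),\qquad\la=(3,2,1,1,0),\qquad\nu=(\tfrac32,\tfrac32,\tfrac32,\tfrac32,\tfrac32).
$$
Then $\pa{\al_5}\nu=3$, and $\la':=s_5(\nu+\la)-\nu=(3,2,1,-3,-4)$. We show that \eqref{iso} holds although $c_\mu(\la)$ and $c_\mu(\la')$ are both nonzero.

The element $u_{e_1+e_3}(t^{-2})u_{e_2+e_4}(t^{-1})t^\la$ has type $\mu$, so $c_\mu(\la)\ne0$.

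Consider next the Levi subgroup of type $A_4$ with coordinates $e_1,e_2,e_3,-e_5,-e_4$. In these coordinates $\la'=(3,2,1,4,3)$. The Littlewood--Richardson coefficient of $(5,3,3,2)$ in $(3,2,1)\otimes(4,3)$ is nonzero, as the tableau with rows $11$, $1$, $12$, $22$ shows. Apply \cite[Theorem 3.3(iii)]{HKM} to ${\rm GL}_3\times{\rm GL}_2\subset{\rm GL}_5$. It gives an element $n$ in the product of the root groups of $e_a+e_4$ and $e_a+e_5$, $a\le3$, such that $nt^{\la'}$ has type $\mu$. These roots lie in $\Phi_N$, so $c_\mu(\la')\ne0$.

It remains to show that $\delta_5(\la,\mu)\le2$. Let $f_{\pm a}$ be the basis vector of weight $\pm e_a$ in $k^{10}$. Then $\ul G/\ul Q_2$ is the variety of isotropic planes, and $w\ul Q_2$ is the coordinate plane whose weights add up to $-w\om_2$. Define $u$ and $v$ by $u\om_2=e_1-e_5$ and $v\om_2=-e_4-e_5$. The variety $X^u$ consists of the planes which meet $\langle f_1,\dots,f_5\rangle$. The variety $X_v$ contains all planes in $V'=\langle f_{-1},f_{-2},f_{-3},f_4,f_5\rangle$.

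Put $V''=\langle f_1,\dots,f_4,f_{-5}\rangle$ and let $g\in{\rm SO}_{10}(k)$. The maximal isotropic subspaces $V'$ and $gV''$ belong to the same family, so their intersection has odd dimension and is nonzero. Choose a plane $E\subset V'\cap(gf_1)^\perp$ which meets both $gV''$ and $\langle f_4,f_5\rangle$. Then $E\in X^u\cap X_v$.

The plane $g^{-1}E$ lies in $f_1^\perp$ and meets $V''$. These two conditions are $\ul B$-invariant. So the cell $\ul Bw\ul Q_2$ containing $g^{-1}E$ satisfies $\pa{w\om_2}\mu\le\pa{e_2+e_5}\mu=3$. One such $w$ occurs for a dense set of $g$, and then $(u,v,w)$ is a Schubert triple. It is $5$-relevant with $\kappa=1$, so
$$
\delta_5(\la,\mu)\le3-\pa{\al_5}\la=2 .
$$

For this pair $(\la,\mu)$, the element exhibited above has a coordinate with a pole of order $2$. By \eqref{valcrit}, a strictly admissible $\nu$ therefore satisfies \eqref{iso} exactly when $\pa{\al_5}\nu\ge3$. The condition $\nu\ge^P\mu$ requires $\pa{\al_5}\nu\ge8$.

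\end{document}
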